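\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\core}{\operatorname{core}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of Malman's structure theorem]{A short proof of Malman's
theorem on mean approximation by polynomials in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ consist of a rapidly decreasing radial weight on the unit disk and an
integrable weight $w$ on the unit circle. Malman determined the Thomson
decomposition of $\Po^2(\mu)$ in terms of the arcs on which $\log w$ is
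integrable, and thereby proved a conjecture of Kriete and MacCluer. We give a
short, self-contained proof of his theorem. The characteristic functions which
span the $L^2$-summand are read off from one explicit weak limit of quotients of
outer functions. The proof applies to $\Po^t(\mu)$ for $1\le t<\infty$, and
needs neither smoothness nor monotonicity of the radial weight.
\end{abstract}

\maketitle

\section{Introduction}

By Szeg\H{o}'s theorem, the analytic polynomials are dense in $L^2(w\,dm)$
exactly when $\int_\T\log w\,dm=-\infty$. Here $m$ is normalized arclength
measure on the unit circle $\T$, and $w\ge0$ is integrable. If mass is added
inside the unit disk $\D$, a polynomial has two approximation tasks to perform
at once, and the answer changes. Malman \cite{M1} showed that, for a wide range
of radial weights on $\D$, the deciding factor is the integrability of $\log w$
on individual arcs. The purpose of this note is to give a simpler proof of his
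result.

\subsection{Background and notation}
For a finite positive measure $\mu$ with compact support in the plane and
$0<t<\infty$, let $\Po^t(\mu)$ be the closure of the analytic polynomials in
$L^t(\mu)$. The space is \emph{irreducible} if it contains no characteristic
functions other than $0$ and $1$. Thomson \cite{T} proved that for $t\geq1$ it is
a direct sum of irreducible spaces and a full $L^t$-space. We shall identify the
summands directly, without using his theorem. The restriction of $\mu$ to a
Borel set $B$ is written $\mu_B$, and functions in $L^t(\mu_B)$ are extended by
zero outside $B$.

\subsection{The measures}
Throughout, $\mu$ is a finite measure of the form
\begin{equation}\label{mu}
d\mu=d\mu_\D+d\mu_\T=G(1-|z|)\,dA+w\,dm,
\end{equation}
where $dA$ is normalized area measure on $\D$, and $G$ and $w$ are non-negative
Borel functions on $(0,1]$ and $\T$. We consider two conditions on $G$, with the
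convention $1/0=\infty$:
\begin{gather}
\liminf_{x\to0^+}\,x\log(1/G(x))>0, \label{Exp}\tag{ExpDec}\\
\int_0^1\log^+\log^+(1/G(x))\,dx<\infty. \label{LL}\tag{LogLogInt}
\end{gather}

\subsection{Main result}
We follow the terminology of \cite{M1,M2}.

\begin{defn}
The set $\core(w)$ is the union of the open arcs $I\subset\T$ with
$\int_I\log w\,dm>-\infty$. The \emph{residual set} of $w$ is
$F=\{w>0\}\setminus\core(w)$.
\end{defn}

\begin{mainthm}\label{A}
Let $1\le t<\infty$, and let $\mu$ be as in \eqref{mu}, with $G$ satisfying
\eqref{Exp} and \eqref{LL}. Then
\[
\Po^t(\mu)=\Po^t(\mu_\D+\mu_{\T\setminus F})\oplus L^t(\mu_F),
\]
and the first summand is irreducible.
\end{mainthm}

The main theorem of \cite{M1} is the case in which $t=2$ and $G$ is increasing
and continuously differentiable. The first half of our proof also gives the
second theorem of \cite{M1}, which was conjectured by Kriete and MacCluer
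\cite[Section 9]{KM}.

\begin{mainthm}\label{B}
Let $0<t<\infty$. If $G$ satisfies \eqref{Exp} and $\int_I\log w\,dm=-\infty$
for every arc $I$, then $\Po^t(\mu)=\Po^t(\mu_\D)\oplus L^t(\mu_\T)$.
\end{mainthm}

The work of Khrushchev \cite{K} and of Volberg and J\"oricke \cite{V} shows that
there is little room to relax \eqref{Exp} and \eqref{LL}, respectively. We refer
to \cite{M1} for a discussion.

\subsection{Work of Khrushchev, Kriete and MacCluer, and Malman}
The use of outer functions in this problem goes back to Khrushchev \cite{K}. In
\cite{M1}, the inclusion $L^t(\mu_F)\subset\Po^t(\mu)$ is obtained from outer
functions which are very small on most of $F$, and large only where $w$ is
small. They are built with Vitali's covering theorem, and their growth is
controlled through a cancellation estimate for the Poisson kernel. A compactness
argument then gives a limit which is only partly known, and the proof is
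finished with the classification of shift invariant subspaces of $L^t(\T)$.
These ideas are adapted to the real line in \cite{M3}. Bergqvist and Malman
\cite{BM} treat slowly decaying $G$ by combining Khrushchev's scheme with a
duality theorem of Frostman type.

We keep the idea of placing mass below the function $\log^+(1/w)$. In
particular, Lemma~\ref{mass} is a variant of the weak-star approximation which
Malman uses in \cite{M2} to prove cyclicity of singular inner functions. The
simplification comes from two observations. First, a small fixed total mass is
enough, so the trivial bound for the Poisson kernel controls the growth.
Second, the limit can be computed exactly. Our outer functions $u_n$ are
unimodular except where $w$ is negligible, so on the circle $1/u_n$ may be
replaced by $\conj{u_n}$, and conjugation is weakly continuous. If $u_n\to u$,
it follows that
\[
u/u_n\longrightarrow
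\begin{cases}1&\text{on }\D,\\ |u|^2&\text{on }\T,\end{cases}
\]
weakly in $L^t(\mu)$. We are free to choose $|u|$ to take two values, and a
characteristic function appears at once. No covering theorem, cancellation
estimate, compactness argument or invariant subspace theorem is needed.

For irreducibility we follow the strategy of \cite[Theorem D]{KM}, also used in
\cite{M1}, which is to combine a very smooth bump function with an outer
function. The proof in \cite{M1} estimates the moments of $G$ by means of a
Legendre transform and a lemma of Beurling \cite{Be}, and then quotes a special
case of the Beurling--Malliavin theorem. We bound the moments in a few lines
using the level sets of $G$. The bound comes out in exactly the form required by
Ingham's classical product \cite{I}, whose short construction we include.

\subsection{Plan of the paper}
Section~\ref{prelim} lists the textbook facts that we use.
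Section~\ref{split} uses only \eqref{Exp} and proves Theorem~\ref{B}.
Section~\ref{irred} draws the consequences of \eqref{LL} and completes the proof
of Theorem~\ref{A}.

\section{Preliminaries}\label{prelim}

The following facts can be found in \cite[Chapters I and II]{G}.

\subsection{Bounded analytic functions}
A function $g\in H^\infty$ is defined almost everywhere on $\T$ by its radial
limits, and it is the Poisson integral of these limits. The dilations $g(rz)$
are uniform limits of polynomials on $\conj\D$, and they converge to $g$
boundedly and $\mu$-almost everywhere. Hence $H^\infty\subset\Po^t(\mu)$.

\subsection{Outer functions}
For a non-negative $v\in L^1(m)$, put
\[
O_v(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,v(\zeta)\,dm(\zeta)\Big),
\qquad z\in\D.
\]
Then $|O_v|\le1$ in $\D$ and $|O_v|=e^{-v}$ almost everywhere on $\T$. If $v$ is
bounded, then $1/O_v\in H^\infty$. Since the kernel has modulus at most
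$2/(1-|z|)$, we have
\begin{equation}\label{growth}
|1/O_v(z)|\le\exp\Big(\frac{2\|v\|_{L^1(m)}}{1-|z|}\Big),\qquad z\in\D.
\end{equation}

\section{The non-analytic summand}\label{split}

\subsection{Moving mass to where the weight is small}

\begin{lem}\label{mass}
Let $B\subset\T\setminus\core(w)$ be a Borel set, and let $\varepsilon,t>0$.
There are bounded Borel functions $v_n\ge0$ on $\T$, $n\geq2$, such that
\begin{enumerate}[(i)]
\item $\int_\T v_n\,dm\le\varepsilon$,
\item $\int_\T\phi\,v_n\,dm\to\varepsilon\int_B\phi\,dm$ for every continuous
$\phi$,
\item $e^{tv_n}w\le1/n$ wherever $v_n>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide $\T$ into $n$ arcs of equal length. On each such arc $I$, set
\[
v_n=\min\Big(\lambda_I,\ \frac1t\log^+\frac1{nw}\Big),
\]
with the constant $\lambda_I\in[0,\infty)$ chosen so that
\begin{equation}\label{match}
\int_Iv_n\,dm=\varepsilon\,m(B\cap I).
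\end{equation}
This is possible. If $m(B\cap I)=0$, take $\lambda_I=0$. Otherwise the interior
of $I$ contains a point outside $\core(w)$, and so
$\int_I\log^+(1/(nw))\,dm=\infty$. The left side of \eqref{match} then increases
continuously from $0$ to $\infty$ with $\lambda_I$.

Now (i) follows from \eqref{match}, (ii) from \eqref{match} and the uniform
continuity of $\phi$, and (iii) from the definition of $v_n$.
\end{proof}

\subsection{An explicit weak limit and the Kriete--MacCluer conjecture}

\begin{prop}\label{splitprop}
If $G$ satisfies \eqref{Exp} and $0<t<\infty$, then
$L^t(\mu_F)\subset\Po^t(\mu)$. Consequently,
\begin{equation}\label{decomp}
\Po^t(\mu)=\Po^t(\mu_\D+\mu_{\T\setminus F})\oplus L^t(\mu_F).
\end{equation}
\end{prop}

\begin{proof}
Simple functions are dense in $L^t(\mu_F)$, so for the inclusion it is enough to
show that $1_B\in\Po^t(\mu)$ for each Borel set $B\subset F$. We may assume that
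$t\ge1$, because $\Po^1(\mu)\subset\Po^t(\mu)$ when $t<1$. By \eqref{Exp}, there
is an $\varepsilon>0$ such that
\begin{equation}\label{dom}
\int_\D\exp\Big(\frac{2t\varepsilon}{1-|z|}\Big)\,d\mu_\D(z)<\infty.
\end{equation}
Take $v_n$ from Lemma~\ref{mass}, and put $u_n=O_{v_n}$ and
$u=O_{\varepsilon1_B}$. By (ii), $u_n\to u$ pointwise in $\D$.

\emph{In the disk.} By (i), \eqref{growth}, \eqref{dom} and dominated
convergence, $1/u_n\to1/u$ in $L^t(\mu_\D)$.

\emph{On the circle.} Pointwise convergence in $\D$ means that
$\int_\T u_n\phi\,dm\to\int_\T u\phi\,dm$ for every Poisson kernel $\phi$. These
kernels span a dense subspace of $L^1(m)$, and $|u_n|\le1$, so $u_n\to u$
weak-star in $L^\infty(m)$. Hence $\conj{u_n}\to\conj u$ weak-star, and therefore
weakly in $L^t(\mu_\T)$. The difference
\[
1/u_n-\conj{u_n}=(1-|u_n|^2)/u_n
\]
vanishes where $v_n=0$, and has modulus at most $e^{v_n}$ elsewhere. Thus (iii)
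gives
\[
\int_\T|1/u_n-\conj{u_n}|^t\,w\,dm\le1/n,
\]
and so $1/u_n\to\conj u$ weakly in $L^t(\mu_\T)$.

Multiply both limits by the bounded function $u$. We find that the functions
$u/u_n\in H^\infty$ converge weakly in $L^t(\mu)$ to the function which equals
$1$ on $\D$ and $|u|^2$ on $\T$, that is, to
\[
1-(1-e^{-2\varepsilon})1_B.
\]
The subspace $\Po^t(\mu)$ is weakly closed and contains the constants, so it
contains $1_B$.

Finally, for each polynomial $p$ we now know that both $p1_F$ and $p-p1_F$ lie
in $\Po^t(\mu)$. Taking closures gives the inclusion $\supset$ in
\eqref{decomp}, and the opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Here $\core(w)$ is empty, so $\mu_F=\mu_\T$, and \eqref{decomp} is the claim.
\end{proof}

\section{The analytic summand}\label{irred}

In this section $G$ satisfies \eqref{LL}. In particular, $G>0$ almost
everywhere, and the moments
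\[
\alpha_n=\int_\D|z|^n\,d\mu_\D=\int_0^12r^{n+1}G(1-r)\,dr,\qquad n\ge0,
\]
are positive. If $g=\sum_ng_nz^n\in H^\infty$, then
$|g_n|r^n\le\int_\T|g(r\zeta)|\,dm(\zeta)$. Integration against $2rG(1-r)\,dr$
gives
\begin{equation}\label{coef}
|g_n|\le\|g\|_{L^1(\mu_\D)}/\alpha_n.
\end{equation}

\subsection{A lower bound for the moments}

\begin{lem}\label{moments}
There is a sequence $\theta_n\ge2/\sqrt n$, decreasing to $0$, such that
$\sum_{n\geq1}\theta_n/n<\infty$ and $\alpha_n\ge e^{-n\theta_n}$ for all large
$n$.
\end{lem}

\begin{proof}
Put $L=\log^+(1/G)$, and let $x_n$ be the length of the set
$\{x\in(0,1):L(x)>\sqrt n\}$. The sequence $x_n$ is non-increasing, and
\[
\sum_{n\ge1}\frac{x_n}n=\int_0^1\sum_{1\le n<L(x)^2}\frac1n\,dx
\le\int_0^1\big(1+2\log^+L(x)\big)\,dx<\infty.
\]
In particular, $x_n\to0$. We have $G(1-r)\ge e^{-\sqrt n}$ on a set of length
$1-x_n$, and $r^{n+1}$ increases with $r$. Hence, for large $n$,
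\[
\alpha_n\ge e^{-\sqrt n}\int_0^{1-x_n}2r^{n+1}\,dr
=\frac{2e^{-\sqrt n}}{n+2}(1-x_n)^{n+2}\ge e^{-2\sqrt n-4nx_n}.
\]
Take $\theta_n=4x_n+2/\sqrt n$.
\end{proof}

\subsection{Ingham's product}

\begin{lem}\label{ingham}
For each $\delta\in(0,\pi)$ there are a probability measure $\sigma_\delta$ on
the arc $\{e^{is}:|s|\le\delta\}$ and a constant $C_\delta$ such that
\begin{equation}\label{smooth}
\|\sigma_\delta*g\|_{L^\infty(m)}\le C_\delta\|g\|_{L^1(\mu_\D)},
\qquad g\in H^\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $b_j=\min(\eta,9\theta_j/j)$, with $\eta>0$ so small that
$\sum_{j\geq1}b_j\le\delta$. Let $\sigma_\delta$ be the distribution of
$\exp(i\sum_jb_jX_j)$, where the $X_j$ are independent and uniformly distributed
on $[-1,1]$. Then
\[
\widehat{\sigma_\delta}(n)=\prod_{j\ge1}\frac{\sin nb_j}{nb_j},\qquad n\geq1.
\]
Put $k=\lceil2n\theta_n\rceil$, so that $4\sqrt n\le k\le3n\theta_n$. For large
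$n$ we have $k\le n$ and $b_k=9\theta_k/k$. For $j\le k$ it follows that
\[
nb_j\ge nb_k\ge9n\theta_n/k\ge3.
\]
Thus $|\widehat{\sigma_\delta}(n)|\le3^{-k}\le e^{-2n\theta_n}$, and
Lemma~\ref{moments} gives
$|\widehat{\sigma_\delta}(n)|/\alpha_n\le e^{-n\theta_n}\le e^{-2\sqrt n}$ for
large $n$. Therefore
$C_\delta=\sum_{n\ge0}|\widehat{\sigma_\delta}(n)|/\alpha_n$ is finite. Since
$\sigma_\delta*g$ has the Fourier series
$\sum_{n\ge0}\widehat{\sigma_\delta}(n)g_n\zeta^n$, the estimate \eqref{smooth}
follows from \eqref{coef}.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{unique}
Let $f\in\Po^1(\mu)$.
\begin{enumerate}[(a)]
\item On $\D$, the function $f$ agrees almost everywhere with an analytic
function.
\item If $f=0$ on $\D$, then $f=0$ almost everywhere on $\core(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose polynomials $p_k\to f$ in $L^1(\mu)$.

(a) By Lemma~\ref{moments}, the series $\sum_n|z|^n/\alpha_n$ converges for
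$|z|<1$. By \eqref{coef} applied to $p_k-p_l$, the polynomials $p_k$ converge
uniformly on compact subsets of $\D$.

(b) The core is a countable union of open arcs on which $\log w$ is integrable.
Fix one such arc $I$, and let $u=O_v$ with $v=1_I\log^+(1/w)$. Then
$0<|u|\le w$ almost everywhere on $I$, so
\[
\phi_k:=1_Iup_k\longrightarrow\phi:=1_Iuf\quad\text{in }L^1(m).
\]
Let $I_\delta$ be the set of points of $I$ whose distance along $\T$ from
$\T\setminus I$ exceeds $\delta$. Almost everywhere on $I_\delta$, the estimate
\eqref{smooth} and the bound $|u|\le1$ give
\[
|\sigma_\delta*\phi_k|=|\sigma_\delta*(up_k)|
\le C_\delta\|p_k\|_{L^1(\mu_\D)}.
\]
The right side tends to $0$, because $f=0$ on $\D$. Since
$\sigma_\delta*\phi_k\to\sigma_\delta*\phi$ in $L^1(m)$, we get
$\sigma_\delta*\phi=0$ almost everywhere on $I_\delta$. As $\delta\to0$, the arcs
$I_\delta$ increase to $I$ and $\sigma_\delta*\phi\to\phi$ in $L^1(m)$. Hence
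$\phi=0$, and so $f=0$, almost everywhere on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The decomposition is \eqref{decomp}. Put $\nu=\mu_\D+\mu_{\T\setminus F}$. This
measure is carried by $\D\cup\core(w)$, and
$\Po^t(\nu)\subset\Po^t(\mu)\subset\Po^1(\mu)$. Let $f\in\Po^t(\nu)$ be a
characteristic function. By Proposition~\ref{unique}(a), it is almost everywhere
constant on $\D$. After replacing $f$ by $1-f$ if necessary, we may assume that
$f=0$ on $\D$. By Proposition~\ref{unique}(b), $f$ also vanishes on $\core(w)$.
Thus $f=0$ almost everywhere with respect to $\nu$, and $\Po^t(\nu)$ is
irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} L. Bergqvist and B. Malman, \emph{Distributing mass under a
pointwise bound and an application to weighted polynomial approximation},
arXiv:2408.05222.

\bibitem{Be} A. Beurling, \emph{Analytic continuation across a linear boundary},
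Acta Math. \textbf{128} (1972), 153--182.

\bibitem{G} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press,
New York, 1981.

\bibitem{I} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math.
Soc. \textbf{9} (1934), 29--32.

\bibitem{K} S. V. Khrushchev, \emph{The problem of simultaneous approximation
and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst.
Steklov. \textbf{130} (1978), 124--195.

\bibitem{KM} T. L. Kriete and B. D. MacCluer, \emph{Mean-square approximation by
polynomials on the unit disk}, Trans. Amer. Math. Soc. \textbf{322} (1990),
1--34.

\bibitem{M1} B. Malman, \emph{Revisiting mean-square approximation by
polynomials in the unit disk}, arXiv:2304.01400.

\bibitem{M2} B. Malman, \emph{Shift operators, Cauchy integrals and
approximations}, arXiv:2308.06495.

\bibitem{M3} B. Malman, \emph{Spectral clumping for functions decreasing rapidly
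on a half-line}, arXiv:2310.20188.

\bibitem{T} J. E. Thomson, \emph{Approximation in the mean by polynomials}, Ann.
of Math. (2) \textbf{133} (1991), 477--507.

\bibitem{V} A. L. Volberg and B. J\"oricke, \emph{Summability of the logarithm
of an almost analytic function and a generalization of the
Levinson--Cartwright theorem}, Math. USSR-Sb. \textbf{58} (1987), 337--349.

\end{thebibliography}

\end{document}
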